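\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fab}{F^{\alpha\beta}}
\newcommand{\infsup}{\inf_{\alpha\in A}\,\sup_{\beta\in B}}

\begin{document}

\title{A Short Proof of Comparison for Second Order Bellman-Isaacs
Equations under Quadratic Growth Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Da Lio and Ley for
semicontinuous viscosity sub- and supersolutions, with quadratic growth, of
degenerate parabolic Bellman-Isaacs equations with one unbounded control set.
The subsolution is perturbed by a single paraboloid with a time-dependent weight,
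and the variables are then doubled in the usual way. The proof needs no linearized
equation, no auxiliary parabolic problem, no sign normalization of the data and no
iteration in time.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial w}{\partial t}
+H(x,t,Dw,D^2w)+G(x,t,Dw,D^2w)=0 & \mbox{in } \R^N\times(0,T),\\[3mm]
w(x,0)=\psi(x) & \mbox{in } \R^N,
\end{array}\right.
\end{equation}
where $H$ and $G$ are continuous real-valued functions given by
\begin{align}
H(x,t,p,X)&=\inf_{\alpha\in A}\left\{\langle b(x,t,\alpha),p\rangle+\ell(x,t,\alpha)
-\Tr[\sigma\sigma^T(x,t,\alpha)X]\right\},\label{H}\\
G(x,t,p,X)&=\sup_{\beta\in B}\left\{-\langle g(x,t,\beta),p\rangle-f(x,t,\beta)
-\Tr[cc^T(x,t,\beta)X]\right\}.\label{G}
\end{align}
The set $A$ may be unbounded and the cost $\ell$ is then quadratic in $\alpha$, as
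in linear quadratic control. Consequently $H$ may be quadratic in the gradient, and
the natural solutions grow like $|x|^2$ and are bounded neither above nor below.

Da Lio and Ley \cite[Theorem 2.1]{dl06} proved comparison in this class. Their
proof builds on the work of Ishii \cite{ishii97} on first-order equations. They
first change the unknown so that the data have a sign. Next they show that, for a
subsolution $U$, a supersolution $V$ and $0<\mu<1$, the function $U-\mu V$ is a
subsolution of a ``linearized'' equation. They construct barriers for this equation
from an auxiliary problem of Black-Scholes type, whose solution is studied through
the heat kernel and the preservation of convexity. The barriers and the change of
unknown are valid only for short times, so each is iterated. Finally three parameters
are sent to their limits.

The linearization method was used again in \cite[Section 3]{dl11} for other growth
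exponents, and by Koike and Ley \cite{kl11} for stationary equations. Proofs by a
direct doubling of variables are known for solutions of smaller growth: see
\cite[Section 2]{dl11} for strictly subquadratic growth, and Armstrong and Tran
\cite[Section 2]{at15} for sublinear growth. They localize with a penalization which
is small and yet dominates $U-V$ at infinity. Under quadratic growth, a small
multiple of $1+|x|^2$ no longer dominates.

Our aim is to give a direct proof of the theorem of \cite{dl06}, under its original
assumptions. We compare $V$ with
$$
Z=U-\lambda(t)\,(\chi-U),
$$
where $\chi=\chi(x)$ is a paraboloid lying above $U$. There are two points.
\begin{enumerate}
\item[1)] The weight $\lambda$ grows at least exponentially. The resulting term
$\lambda'(\chi-U)$ absorbs all the errors caused by $\chi$, so $Z$ is a strict
subsolution on the whole time interval. In particular $\chi$ need not be a
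supersolution.
\item[2)] The size of $\lambda$ is not sent to $0$. It is fixed by the best constant
in a bound $U-V\le \mathrm{const}\cdot\lambda(t)(1+|x|^2)$, and $\chi$ is centered
with the help of a point where this bound is nearly attained. Then $Z-V$ is positive
at that point and negative at infinity.
\end{enumerate}
The only limit left is the one in the doubling of variables, and the only result we
quote is the Crandall-Ishii lemma \cite{cil92}.

Several ingredients are borrowed. Combinations $(1+\lambda)U-\lambda\chi$ with a
constant $\lambda$ are classical for convex or concave Hamiltonians; see
\cite[Section 2.3]{at15}, and \cite{ks19} for their use in localization. Absorbing
the $x$-dependence of the data by a fraction of the coercivity of $\ell$ is an idea
taken from \cite{dl06}. Exponentially weighted suprema go back to Bielecki
\cite{bielecki56}, and penalizing around an almost maximal point is familiar from
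Ekeland's principle \cite{ekeland74}. What is new, to our knowledge, is the
combination of 1) and 2).

The paper is organized as follows. Section \ref{sec-comp} contains the assumptions,
the theorem and its proof. In Section \ref{sec-related} we observe that the same
proof covers a related equation, which is treated by a separate argument in
\cite{dl06}.

\section{Comparison result for Equation (\ref{eq})}\label{sec-comp}

We write ${\cal S}_N$ for the symmetric $N\times N$ matrices and $\bar B_R$ for the
closed ball of $\R^N$ with center $0$ and radius $R$. Vectors and matrices carry
their Euclidean norms. A modulus is a continuous nondecreasing function on
$[0,+\infty)$ which vanishes at $0$.

The assumptions are those of \cite{dl06}. As there, the continuity of $H$ and $G$ is
a standing hypothesis. The functions $b,g$ (with values in $\R^N$), $\ell,f$ (with
values in $\R$) and $\sigma,c$ (with values in the $N\times M$ matrices) are
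continuous. There are constants $\bar C,\nu>0$ for which the following holds for all
values of the variables.

\medskip
\noindent\textbf{(A1)} (Assumptions on $H$)
\begin{enumerate}
\item[(i)] $A$ is a subset, possibly unbounded, of a separable Banach space;
\item[(ii)] $|b(x,t,\alpha)|\le\bar C(1+|x|+|\alpha|)$ and
$|b(x,t,\alpha)-b(y,t,\alpha)|\le\bar C(1+|\alpha|)|x-y|$;
\item[(iii)] $\frac\nu2|\alpha|^2-\bar C(1+|x|^2)\le\ell(x,t,\alpha)
\le\bar C(1+|x|^2+|\alpha|^2)$, and for each $R>0$ there is a modulus $m_R$ with
$$|\ell(x,t,\alpha)-\ell(y,t,\alpha)|\le(1+|\alpha|^2)\,m_R(|x-y|)
\quad\mbox{for } x,y\in\bar B_R;$$
\item[(iv)] $|\sigma(x,t,\alpha)|\le\bar C(1+|x|)$, and $\sigma$ is locally
Lipschitz in $x$, uniformly in $(t,\alpha)$.
\end{enumerate}
\noindent\textbf{(A2)} (Assumptions on $G$)
\begin{enumerate}
\item[(i)] $B$ is a bounded subset of a normed space;
\item[(ii)] $|g(x,t,\beta)|,\,|c(x,t,\beta)|\le\bar C(1+|x|)$, and $g,c$ are locally
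Lipschitz in $x$, uniformly in $(t,\beta)$;
\item[(iii)] $|f(x,t,\beta)|\le\bar C(1+|x|^2)$, and $f$ is locally uniformly
continuous in $x$, uniformly in $(t,\beta)$.
\end{enumerate}
\noindent\textbf{(A3)} (Assumption on the initial data) $\psi\in C(\R^N)$ and
$|\psi(x)|\le\bar C(1+|x|^2)$.

\begin{Remark}\rm
As in the proof in \cite{dl06} and in \cite[Definition 2.1]{dl11}, a subsolution $U$
and a supersolution $V$ satisfy $U(\cdot,0)\le\psi\le V(\cdot,0)$, and the viscosity
inequalities hold at local extrema relative to $\R^N\times(0,T]$. The inequalities at
$t=T$ are used only to obtain $U(\cdot,T)\le V(\cdot,T)$. Without some such convention
one could increase $U(\cdot,T)$ freely; see \cite{dfo11} for a discussion of the
terminal time.
\end{Remark}

\begin{Theorem}[Da Lio and Ley]\label{thm}
Assume \textbf{(A1)}--\textbf{(A3)}. Let $U$ be an upper semicontinuous viscosity
subsolution and $V$ a lower semicontinuous viscosity supersolution of (\ref{eq}) on
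$\R^N\times[0,T]$. If, for some $\hat C>0$,
\begin{equation}\label{growth}
|U(x,t)|,\ |V(x,t)|\le q(x):=\hat C(1+|x|^2)\quad\mbox{in }\R^N\times[0,T],
\end{equation}
then $U\le V$ in $\R^N\times[0,T]$.
\end{Theorem}

We write $F:=H+G=\inf_{\alpha\in A}\sup_{\beta\in B}\Fab$, where
$$
\Fab(x,t,p,X):=\langle b-g,p\rangle+\ell-f-\Tr[(\sigma\sigma^T+cc^T)X]
$$
is affine in $(p,X)$. We use two standard lemmas, which are justified at the end of
the section. Both involve the condition
\begin{equation}\label{matrix}
p=\frac{x-y}{\eps},\qquad
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle\le\frac3\eps|\xi-\eta|^2
\quad\mbox{for all }\xi,\eta\in\R^N,
\end{equation}
in which $\eps>0$ and $X,Y\in{\cal S}_N$.

\begin{Lemma}\label{lem-est}
There is $C_0>0$ such that, with $E:=C_0\big((1+|x|^2)(1+|X|)+|p|^2\big)$,
\begin{equation}\label{coercive}
\Fab(x,t,p,X)\ge\frac\nu4(1+|\alpha|^2)-E\qquad\mbox{and}\qquad |F(x,t,p,X)|\le E.
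\end{equation}
For each $R>0$ there is a modulus $\omega_R$ such that, if $x,y\in\bar B_R$ and
(\ref{matrix}) holds, then
\begin{equation}\label{structure}
\Fab(y,t,p,Y)-\Fab(x,t,p,X)\le(1+|\alpha|^2)\,
\omega_R\Big(|x-y|+\frac{|x-y|^2}{\eps}\Big).
\end{equation}
\end{Lemma}

\begin{Lemma}[Crandall and Ishii]\label{lem-ci}
Let $F_1,F_2$ be continuous. In $\R^N\times(0,T)$, let $u$ be an upper semicontinuous
subsolution of $u_t+F_1(x,t,Du,D^2u)=0$ and $v$ a lower semicontinuous supersolution
of $v_t+F_2(x,t,Dv,D^2v)=0$. If $u(x,t)-v(y,t)-|x-y|^2/(2\eps)$ has a local maximum at
a point $(x,y,t)$ with $0<t<T$, then there are $p,X,Y$ satisfying (\ref{matrix}) and
$F_1(x,t,p,X)\le F_2(y,t,p,Y)$.
\end{Lemma}

\noindent{\it Proof of Theorem \ref{thm}.}
In Steps 1--3 we show that $U\le V$ for $t<T$, using the viscosity inequalities for
$0<t<T$ only. Suppose, to the contrary, that $U>V$ somewhere in $\R^N\times[0,T)$.

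\medskip
\noindent{\it Step 1.} Choice of the paraboloid and of the weight.\\
For $z\in\R^N$ put
$$
\chi_z(x):=2q(x)+4\hat C|x-z|^2.
$$
This is a positive quadratic polynomial with Hessian $12\hat C\,Id$, so
$|D\chi_z|^2\le24\hat C\chi_z$. Also $1+|x|^2\le\chi_z/(2\hat C)$. By
(\ref{coercive}) there is therefore a constant $L>0$, {\it independent of $z$}, such
that
\begin{equation}\label{chi}
\Fab(x,t,D\chi_z,D^2\chi_z)+\frac L2\,\chi_z\ge\frac\nu4(1+|\alpha|^2)
\quad\mbox{for all }x,t,\alpha,\beta.
\end{equation}
Define
$$
\delta:=\sup_{\R^N\times[0,T)}\ (T-t)\,{\rm e}^{-Lt}\,\frac{U(x,t)-V(x,t)}{4q(x)},
\qquad \lambda(t):=\frac{\delta\,{\rm e}^{Lt}}{T-t}.
$$
By our supposition and (\ref{growth}), $0<\delta<+\infty$. Thus
$\lambda\ge\lambda(0)>0$, $\lambda'\ge L\lambda$, and $\lambda(t)\to+\infty$ as
$t\to T$. By the definition of $\delta$,
\begin{equation}\label{best}
U-V\le4\lambda q\ \mbox{ everywhere},\qquad
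U-V>3\lambda q\ \mbox{ at some point }(z,s).
\end{equation}
We fix this point and set
$$
\chi:=\chi_z,\qquad Z:=U-\lambda(\chi-U)=(1+\lambda)U-\lambda\chi .
$$
The function $Z$ is upper semicontinuous in $\R^N\times[0,T)$. From (\ref{growth}),
$$
q+4\hat C|x-z|^2\le\chi-U\le3q+4\hat C|x-z|^2 .
$$
The upper bound and (\ref{best}) give $(Z-V)(z,s)>0$. The lower bound shows that
$Z-V<0$ in each of the following three cases:
\begin{itemize}
\item $t=0$, because $Z<U\le\psi\le V$ there;
\item $|x|\ge R$ with $R$ large, because
$Z-V\le\lambda\hat C\big(3(1+|x|^2)-4|x-z|^2\big)$ by (\ref{best});
\item $t\ge T'$ with $T'<T$ close to $T$, because $Z-V\le(2-\lambda)q$ by
(\ref{growth}).
\end{itemize}
Hence $Z-V$ has a positive maximum $\mu$ over $Q:=\bar B_R\times[0,T']$, and every
maximum point is interior to $Q$.

\medskip
\noindent{\it Step 2.} $Z$ is a strict subsolution.\\
Let a smooth function $\varphi$ touch $Z$ from above at $(x,t)$, with $0<t<T$. Then
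$\phi:=(\varphi+\lambda\chi)/(1+\lambda)$ touches $U$ from above at the same point.
Since $\chi-U\ge\chi/2$, at this point we have
$$
(1+\lambda)\phi_t=\varphi_t+\lambda'(\chi-U)\ge\varphi_t+\frac L2\lambda\chi .
$$
Multiplying $\phi_t+F(x,t,D\phi,D^2\phi)\le0$ by $1+\lambda$, we find that $Z$ is a
subsolution of $Z_t+\tilde F(x,t,DZ,D^2Z)=0$, where $\tilde F$ is the continuous
function
$$
\tilde F(x,t,p,X):=(1+\lambda)\,F\Big(x,t,\frac{p+\lambda D\chi}{1+\lambda},
\frac{X+\lambda D^2\chi}{1+\lambda}\Big)+\frac L2\lambda\chi .
$$
Since $\Fab$ is affine in $(p,X)$, (\ref{chi}) gives, with
$\kappa:=\nu\lambda(0)/4>0$,
\begin{align}
\tilde F(x,t,p,X)
&=\infsup\Big\{\Fab(x,t,p,X)
+\lambda\Big[\Fab(x,t,D\chi,D^2\chi)+\frac L2\chi\Big]\Big\}\nonumber\\
&\ge\infsup\big\{\Fab(x,t,p,X)+\kappa(1+|\alpha|^2)\big\}.\label{strict}
\end{align}

\medskip
\noindent{\it Step 3.} Doubling of variables.\\
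Let $(x_\eps,y_\eps,t_\eps)$ maximize $Z(x,t)-V(y,t)-|x-y|^2/(2\eps)$ over
$\bar B_R\times\bar B_R\times[0,T']$. The maximum is at least $\mu$, that is,
$$
\frac{|x_\eps-y_\eps|^2}{2\eps}\le Z(x_\eps,t_\eps)-V(y_\eps,t_\eps)-\mu .
$$
The right-hand side is bounded above. So, along a sequence $\eps\to0$, the points
converge to some $(\bar x,\bar x,\bar t)$, and by semicontinuity the upper limit of
the right-hand side is at most $(Z-V)(\bar x,\bar t)-\mu\le0$. It follows that
$|x_\eps-y_\eps|^2/\eps\to0$ and that $(\bar x,\bar t)$ is a maximum point of $Z-V$,
hence interior to $Q$.

Fix $\eps$ in the sequence so small that $(x_\eps,t_\eps)$ and $(y_\eps,t_\eps)$ are
interior to $Q$ and
$\omega_R(|x_\eps-y_\eps|+|x_\eps-y_\eps|^2/\eps)\le\kappa/2$.
Lemma \ref{lem-ci}, (\ref{strict}) and (\ref{structure}) yield $p,X,Y$ such that
\begin{align*}
F(y_\eps,t_\eps,p,Y)&\ge\tilde F(x_\eps,t_\eps,p,X)\\
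&\ge\infsup\Big\{\Fab(y_\eps,t_\eps,p,Y)+\frac\kappa2(1+|\alpha|^2)\Big\}
\ge F(y_\eps,t_\eps,p,Y)+\frac\kappa2 .
\end{align*}
This is a contradiction. Thus $U\le V$ in $\R^N\times[0,T)$.

\medskip
\noindent{\it Step 4.} The terminal time.\\
Extend the data to $t>T$ by their values at $t=T$. By (\ref{coercive}) there is $k>0$
such that $|F(x,t,aDq,aD^2q)|\le kq$ whenever $|a|\le2$. For $T<t\le T+1/k$ set
$$
V(x,t):=-U(x,t):=\big(1+k(t-T)\big)\,q(x).
$$
By (\ref{growth}), the extended functions $U$ and $V$ are still upper and lower
semicontinuous, and $|U|,|V|\le2q$. For $t>T$ they are a classical subsolution and a
classical supersolution, by the choice of $k$. At $t=T$ the viscosity inequalities
persist, because a local extremum is in particular a local extremum relative to
$\{t\le T\}$. Steps 1--3, with $T+1/k$ and $2\hat C$ in place of $T$ and $\hat C$, give
$U\le V$ in $\R^N\times[0,T]$.~~$\Box$

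\medskip
It remains to justify the two lemmas.

\medskip
\noindent{\it Proof of Lemma \ref{lem-est}.}
The growth conditions in \textbf{(A1)} and \textbf{(A2)} give
$$
\Fab\ge\frac\nu2|\alpha|^2-\bar C|\alpha||p|-2\bar C(1+|x|)|p|-2\bar C(1+|x|^2)
-2\bar C^2(1+|x|)^2|X| .
$$
Since $\bar C|\alpha||p|\le\nu|\alpha|^2/4+\bar C^2|p|^2/\nu$ and
$2(1+|x|)|p|\le(1+|x|)^2+|p|^2$, the first inequality in (\ref{coercive}) follows, and
with it $F\ge-E$. For a fixed $\alpha_0\in A$, the same growth conditions give
$F\le\sup_\beta F^{\alpha_0\beta}\le E$, after enlarging $C_0$.

Now let $K$ be a Lipschitz constant in $x$ for $g,\sigma,c$ on $\bar B_R$. Enlarge
$m_R$ so that it is also a modulus for $f$ on this ball. In the left-hand side of
(\ref{structure}), the drift terms contribute at most
$(\bar C(1+|\alpha|)+K)|x-y|^2/\eps$, and the costs at most
$2(1+|\alpha|^2)m_R(|x-y|)$. Write $\sigma_x=\sigma(x,t,\alpha)$ and
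$\sigma_y=\sigma(y,t,\alpha)$. Applying (\ref{matrix}) to corresponding columns of
these matrices and summing, we get
$$
\Tr[\sigma_x\sigma_x^TX]-\Tr[\sigma_y\sigma_y^TY]\le\frac3\eps|\sigma_x-\sigma_y|^2
\le3K^2\,\frac{|x-y|^2}{\eps}.
$$
The same holds for $c$. This proves (\ref{structure}) with
$\omega_R(r)=(2\bar C+K+6K^2)\,r+2m_R(r)$.~~$\Box$

\medskip
\noindent{\it Proof of Lemma \ref{lem-ci}.}
This is \cite[Theorem 8.3]{cil92}, applied near the maximum point to $u$, $-v$ and the
test function $|x-y|^2/(2\eps)$. The bound on the time components of the semijets
which that theorem requires holds because $F_1$ and $F_2$ are locally bounded. The
theorem provides $a\in\R$ and $p,X,Y$ satisfying (\ref{matrix}), with
$(a,p,X)\in\bar{\cal P}^{2,+}u(x,t)$ and $(a,p,Y)\in\bar{\cal P}^{2,-}v(y,t)$. By the
continuity of $F_1$ and $F_2$, we have $a+F_1(x,t,p,X)\le0\le a+F_2(y,t,p,Y)$.~~$\Box$

\section{A related equation}\label{sec-related}

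The proof of Theorem \ref{thm} uses the data only through the continuity and
ellipticity of $F$, the affine form of $\Fab$ and Lemma \ref{lem-est}. Of the
operation $\inf_\alpha\sup_\beta$ it uses only that it is monotone and commutes with
adding constants and with multiplying by positive numbers. It therefore also applies to
\begin{equation}\label{eq-related}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial w}{\partial t}
+\langle\Sigma(x,t)Dw,Dw\rangle+G(x,t,Dw,D^2w)=0 & \mbox{in } \R^N\times(0,T),\\[3mm]
w(x,0)=\psi(x) & \mbox{in } \R^N,
\end{array}\right.
\end{equation}
under the following assumption.

\medskip
\noindent\textbf{(A4)} $\Sigma\in C(\R^N\times[0,T];{\cal S}_N)$, and
$\Sigma(x,t)>0$, $|\Sigma(x,t)|\le\bar C$ for all $(x,t)$.

\medskip
In this way we recover the first half of \cite[Theorem 4.1]{dl06}.

\begin{Theorem}\label{thm-related}
Under \textbf{(A2)}--\textbf{(A4)}, the statement of Theorem \ref{thm} holds for
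(\ref{eq-related}).
\end{Theorem}

\noindent{\it Proof of Theorem \ref{thm-related}.}
The functions $-V$ and $-U$ are a subsolution and a supersolution of
$w_t+F(x,t,Dw,D^2w)=0$ with initial data $-\psi$, where now
\begin{gather*}
F(x,t,p,X)=-\langle\Sigma p,p\rangle-G(x,t,-p,-X)
=\inf_{\alpha\in\R^N}\,\inf_{\beta\in B}\Fab(x,t,p,X),\\
\Fab(x,t,p,X)=\langle2\alpha-g,p\rangle+\langle\Sigma^{-1}\alpha,\alpha\rangle+f
-\Tr[cc^TX].
\end{gather*}
We have $\langle\Sigma^{-1}\alpha,\alpha\rangle\ge|\alpha|^2/\bar C$, and
$\Sigma^{-1}$ is uniformly continuous on compact sets. Hence Lemma \ref{lem-est} holds
with the same proof, taking $\nu=2/\bar C$ and $\alpha_0=0$. Steps 1--4 give
$-V\le-U$.~~$\Box$

\end{document}
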